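\documentclass[11pt]{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\mac}{{\rm mac}}
\newcommand{\2}{\vspace{0.15cm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Maximum Weighted Cut in Triangle-free Subcubic Graphs by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gutin and Yeo proved that every weighted triangle-free subcubic graph has a cut carrying at least $8/11$ of the total weight. We prove this in a few lines, with $3/4$ in place of $8/11$, by adding up inequalities which every maximum weight cut satisfies. A separate and longer application of the same idea gives the optimal constant $4/5$, as Gutin and Yeo conjectured.
\end{abstract}

\section{Introduction}\label{sec:intro}

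Throughout, $G$ is a finite simple graph with a non-negative real weight $w(e)$ on each edge $e$. The total weight of an edge set or subgraph $H$ is written $w(H)$. A partition of $V(G)$ into two {\em sides} defines a {\em cut}, the spanning subgraph whose edges are those joining the two sides, and $\mac(G)$ is the largest weight of a cut. We call $G$ {\em subcubic} if all its degrees are at most 3.

Let $G$ be triangle-free and subcubic. For unit weights we have $\mac(G)\ge \frac45 w(G)$, by Hopkins and Staton \cite{HS} in the cubic case and by Bondy and Locke \cite{BL} in general. For arbitrary weights, the main theorem of Gutin and Yeo \cite{GY} states that
\begin{equation}\label{eq:GY}
\mac(G)\ge \tfrac{8}{11}\, w(G).
\end{equation}
They deduced that $\mac(G)\ge w(G)/2+0.3193\, w(T)$ for every spanning tree $T$, and conjectured that $8/11$ can be replaced by $4/5$.

We know of three proofs of (\ref{eq:GY}).
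(a) The original one combines three bounds, obtained from the theorems of Brooks and Vizing and a study of an auxiliary digraph.
(b) The simplest, due to Hausmann \cite{Hau}, gives the constant $15/19$. It passes to a cubic graph, takes an unweighted maximum cut, places the components of one side at random, and places each component of the other side by a rule depending on its number of neighboring components. Two such random cuts are then combined with the initial cut.
(c) Wu and Zeng \cite{WZ}, extending work of Gerke, Gutin, Yeo and Zhou \cite{GGYZ}, use the matching polytope to find a bisection of weight at least $\frac{11}{15}w(G)$ when $G\ne K_{1,3}$.
The conjectured constant $4/5$ is known for odd girth at least 9 \cite{Hau}; for girth at least 17 it also follows from a theorem of DeVos and \v{S}\'amal \cite{DS}.

In Section \ref{sec:gb}, we give a generic bound. Instead of constructing a heavy cut, it starts from a cut of maximum weight and uses the fact that no switching of vertices improves it. Its two ingredients are standard: local switching (see e.g.\ \cite{HLZ}) and the expression of the symmetric difference metric as a sum of cut metrics (see \cite{DL}).

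In Section \ref{sec:sub}, we deduce in one paragraph that $\mac(G)\ge\frac34 w(G)$. Thus Lemma \ref{gen} and Theorem \ref{main} make up the whole proof of (\ref{eq:GY}). It needs no random cuts, no coloring or matching theorem and no reduction to cubic graphs. The sets which we switch are stars. Switchings of such stars also occur in \cite[Section 4]{Hau}, where they restrict the structure of an unweighted maximum cut; here we apply them to a weighted maximum cut and add up the resulting inequalities.

In Section \ref{sec:proof}, which is not needed for (\ref{eq:GY}), we use the generic bound again to prove the $4/5$ conjecture. Section \ref{sec:c} contains final remarks.

\section{Generic Bound}\label{sec:gb}

\begin{lemma}\label{gen}
Let $B$ be a maximum weight cut of $G$, let $M=E(G)\setminus E(B)$ and let $k>0$. Suppose that each vertex $v$ has a finite set $L(v)$ of labels such that $|L(u)\triangle L(v)|$ is at most $2$ for all $uv\in E(B)$ and at least $2k$ for all $uv\in M$. Then $\mac(G)\ge \frac{k}{k+1}w(G)$.
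\end{lemma}
\begin{proof}
For a label $\lambda$, let $E_\lambda$ be the set of edges $uv$ with $\lambda\in L(u)\triangle L(v)$. Move every vertex having label $\lambda$ to the other side. The cut gains $E_\lambda\cap M$ and loses $E_\lambda\cap E(B)$, so $w(E_\lambda\cap M)\le w(E_\lambda\cap E(B))$. Summing over $\lambda$ gives $2k\,w(M)\le 2w(B)$, and the bound follows as $w(M)=w(G)-w(B)$.
\end{proof}

\section{Triangle-free Subcubic Graphs}\label{sec:sub}

\begin{theorem}\label{main}
If $G$ is a weighted triangle-free subcubic graph, then $\mac(G)\ge \frac34 w(G)$.
\end{theorem}
\begin{proof}
Let $B$ be a maximum weight cut. If $v$ has degree 3 in $B$, let $L(v)=\{v\}$. Otherwise, let $L(v)$ consist of $v$ and its neighbors in $B$, filled up to a triple with labels used nowhere else.
If $uv\in E(B)$, then $L(u)$ and $L(v)$ are two singletons, or a singleton and a triple containing it, or two triples containing $u$ and $v$. Hence $|L(u)\triangle L(v)|\le 2$.
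If $uv\in E(G)\setminus E(B)$, then $L(u)$ and $L(v)$ are triples as $G$ is subcubic, and they are disjoint as $G$ is triangle-free. Hence $|L(u)\triangle L(v)|=6$. Now apply Lemma \ref{gen} with $k=3$.
\end{proof}

Since $3/4>8/11$, this proves (\ref{eq:GY}). The spanning tree bound of \cite{GY} also follows, with a larger constant.

\begin{corollary}\label{tree}
If $T$ is a spanning tree of a weighted triangle-free subcubic graph $G$, then $\mac(G)\ge w(G)/2+w(T)/3$.
\end{corollary}
\begin{proof}
The bipartition of $T$ shows that $\mac(G)\ge w(T)$. Therefore $\mac(G)\ge \frac23\cdot\frac34 w(G)+\frac13 w(T)$.
\end{proof}

A more careful choice of labels, given in Section \ref{sec:proof}, achieves $k=4$. The resulting bound is tight for the unweighted 5-cycle.

\begin{theorem}\label{sharp}
If $G$ is a weighted triangle-free subcubic graph, then $\mac(G)\ge \frac45 w(G)$.
\end{theorem}

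Gutin and Yeo \cite{GY} showed that this bound would have the following two consequences. We recall their short arguments.

\begin{corollary}
Let $G$ be a weighted triangle-free subcubic graph. Then $\mac(G)\ge w(G)/2+3w(T)/8$ for every spanning tree $T$. Moreover, some set of edges meets each 5-cycle of $G$ exactly once.
\end{corollary}
\begin{proof}
We have $\mac(G)\ge\frac58\cdot\frac45w(G)+\frac38w(T)$. For the second part, suppose $G$ has $m$ 5-cycles and weight each edge by the number of 5-cycles through it. The total weight is $5m$, so the edges outside a maximum weight cut have weight at most $m$. They meet each of the $m$ cycles at least once, and hence exactly once.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:proof}

We begin by choosing a convenient cut.

\begin{lemma}\label{normal}
It suffices to prove Theorem \ref{sharp} when $G$ has a maximum weight cut $B$ such that $M=E(G)\setminus E(B)$ is a matching, and the two ends of each edge of $M$ have degree 2 in $B$ and lie in the same component of $B$.
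\end{lemma}
\begin{proof}
Let $\tau(w)$ be the minimum, over all cuts, of the weight of the edges outside the cut. We have to show that $\tau(w)\le w(G)/5$. The function $\tau$ is continuous and non-decreasing. By compactness, among the weight functions $w'$ with $0\le w'\le w$ and $\tau(w')=\tau(w)$ there is one of least total weight, and we may replace $w$ by it.

Now no edge $e$ at a vertex $v$ is heavier than the other edges at $v$ together. Indeed, otherwise lower $w(e)$ to their total weight. For the new weights some maximum weight cut contains $e$, as we can move $v$ if necessary. The edges outside this cut have kept their weights, so $\tau$ is unchanged, contrary to the choice of $w$.

Let $B$ be a maximum weight cut with as many edges as possible. A vertex incident with two edges of $M$ is incident with at most one edge of $B$, so moving it would increase the number of edges without losing weight. Thus $M$ is a matching. No edge of $M$ leaves a component of $B$, as we could move all vertices of that component. Finally, attach pendant edges of weight zero to the ends of the edges of $M$ until these ends have degree 3 in $G$, and add the new edges to $B$.
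\end{proof}

Below, each $L(v)$ is a multiset, called the {\em list} of $v$ and written as a sum of labels. Lemma \ref{gen} applies to lists: replace a label $\lambda$ of multiplicity $m$ by $(\lambda,1),\dots,(\lambda,m)$. We call $|L(u)\triangle L(v)|$ the {\em length} of the edge $uv$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $B$ and $M$ be as in Lemma \ref{normal}. From now on, neighbors, adjacency and paths refer to $B$. Let $X$ be the set of ends of edges of $M$, and let $Y$ be the set of vertices outside $X$ with a neighbor in $X$. The two ends of an edge of $M$ are {\em partners}. Partners lie on the same side and, as $G$ is triangle-free, have no common neighbor. We seek lists for which the edges of $B$ have length at most 2 and those of $M$ have length 8.

Vertices outside $X\cup Y$ get empty lists. A vertex $x\in Y$ is incident with at most two edges of $B[Y]$. Let $L(x)$ consist of these edges, filled up to two distinct labels with new ones. We say that $x$ {\em owns} these two labels. For $u\in X$ and a neighbor $v$ of $u$, define a pair of labels $P(v,u)$ as follows.
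\begin{itemize}
\item If $v\in Y$, then $P(v,u)=L(v)$.
\item If $v\in X$ and $x$ is the other neighbor of $v$, then $P(v,u)=uv+c$. Here $c$ is the edge $vx$ if $x\in X$. If $x\in Y$, then $c$ is one of the two labels owned by $x$, to be specified later, and we say that $u$ {\em selects} $c$ from $x$. In both cases $c$ belongs to $P(x,v)$.
\end{itemize}
Let $L(u)$ be the sum of $P(v,u)$ over the two neighbors $v$ of $u$. This list has size 4.

\2

{\bf Claim A:} {\em For any selections, every edge of $B$ has length at most 2.}

\2

{\em Proof of Claim A:} This is clear for an edge with an end outside $X\cup Y$. Adjacent vertices of $Y$ share a label, and the list of a vertex of $Y$ is contained in the list of each of its neighbors in $X$. Finally, let $u,v\in X$ be adjacent, with $P(v,u)=uv+c$ and $P(u,v)=uv+c'$. Then both $L(u)$ and $L(v)$ contain $uv+c+c'$. This proves Claim A.

\2

Call $uu'\in M$ {\em exceptional} if, for a suitable order of its ends, there are a path $uvx$ and a 4-cycle $xyu'z$ with $v\in X$ and $x,y,z\in Y$. This order is unique, since $u$ has a neighbor in $X$ and $u'$ has none. Note that $v$ is the only neighbor of $x$ in $X$. We keep this notation for exceptional edges, and let $r$ be the neighbor of $u$ other than $v$.

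\2

{\bf Claim B:} {\em For an exceptional edge, (i) $\{v,r,y,z\}$ is not a partite set of a component of $B$, and (ii) the path $uvx$ is unique. Moreover, (iii) the 4-cycles of distinct exceptional edges are vertex-disjoint.}

\2

{\em Proof of Claim B:} (i) The partner of $v$ lies in the same component and on the same side as $v$. It is none of $r,y,z$, as each of these has a common neighbor with $v$.

(ii) A second path would be $urx'$, with $r\in X$ and with $x'\ne x$ adjacent to $y$ and $z$. By the degree bounds, $\{v,r,y,z\}$ and $\{u,u',x,x'\}$ would be the partite sets of a component, contrary to (i).

(iii) In a subcubic graph, two cycles with a common vertex have a common edge. If this edge has an end in $X$, then that end is the vertex $u'$ of both cycles. Otherwise, it contains the vertex $x$ of the first cycle. The only neighbor of $x$ in $X$ is $v$, which itself has a neighbor in $X$, so $x$ cannot play the role of $y$ or $z$ in the second cycle. Hence the cycles have the same $x$, and so the same $v$ and $u$. In both cases the exceptional edges coincide. This proves Claim B.

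\2

Call a label {\em fixed} at $u\in X$ if it enters $L(u)$ other than by a selection. Such a label is an edge of $B[X]$ incident with a neighbor of $u$, or it is owned by a neighbor of $u$. As a label has at most one end or owner on each side, we have the following.
\begin{itemize}
\item[$(*)$] If a label is fixed at $u$, then it has a unique end or owner on the side opposite to $u$, and that vertex is a neighbor of $u$.
\end{itemize}

{\bf Claim C:} {\em The selections can be made so that the ends of every non-exceptional edge of $M$ share no label, and the ends of every exceptional edge share only the label that $u$ selects from $x$. The latter may be either label of $x$.}

\2

{\em Proof of Claim C:} A selection affects only the list of the selecting vertex, so we may consider each $uu'\in M$ separately. By $(*)$, no label is fixed at both $u$ and $u'$. They select only from vertices $x\in Y$ on their own side. Distinct such vertices own disjoint pairs, so we may also consider each $x$ separately.

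Suppose first that at most one label of $x$ is fixed at $u$ and at most one at $u'$. Allocate one label of $x$ to $u$ and the other to $u'$, so that a fixed label goes to the vertex at which it is fixed. Let each of $u,u'$ take its allocated label whenever it selects from $x$. Then they share no label of $x$.

Otherwise both labels of $x$ are fixed at $u'$, say. By $(*)$ they are edges $xy$ and $xz$, where $y,z\in Y$ are the neighbors of $u'$. Such a label lies in $L(u)$ only if $u$ selects it from $x$, and then $uu'$ is exceptional. By Claim B(ii), there is just one selection of this kind. This proves Claim C.

\2

Make the selections as in Claim C. Every non-exceptional edge of $M$ now has length 8. For each exceptional edge we decide below which neighbor of $u'$ is called $z$, let $u$ select $xz$ from $x$, and then change $L(z)$ and $L(u')$. All changes are made simultaneously, and the pairs $P$ keep their original values. By Claim B(iii), the lists of $x$ and $y$ are not changed, and neither is that of $u$. With $a=xy$ and $b=xz$, the lists before the change are
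\[
L(x)=a+b,\quad L(y)=a+p,\quad L(z)=b+q,\quad L(u')=a+b+p+q,
\]
where $a,b,p,q$ are distinct. By Claim C, none of $a,p,q$ lies in $L(u)$.

\2

{\em Case 1. One of $y,z$, say $z$, has no neighbor in $X$ except $u'$.} Put
\[
L(z)=a+q,\qquad L(u')=2a+p+q.
\]
Then $uu'$ has length 8, while $xz$, $zu'$ and $u'y$ have length 2. Suppose $z$ has a third neighbor $t$. If $t\notin Y$, then $L(t)$ is empty. If $t\in Y$, then $q=zt$, and $L(t)$ is a pair containing $q$. This remains true if $L(t)$ is changed for another exceptional edge: by Claim B(iii), $z\notin X$ is then the neighbor of $t$ outside its 4-cycle, so that change also falls under Case 1 and keeps the label $zt$. Thus $zt$ has length at most 2.

\2

{\em Case 2. The vertices $y$ and $z$ have third neighbors $t'\in X$ and $t\in X$, respectively.} As partners have no common neighbor, $r\notin\{y,z\}$ and $u\notin\{t,t'\}$. If $t$ and $t'$ were both adjacent to $r$, then by the degree bounds they would be distinct, and $\{v,r,y,z\}$ and $\{u,u',x,t,t'\}$ would be the partite sets of a component, contrary to Claim B(i). So by symmetry we may assume that $t$ is not adjacent to $r$. Let $s$ be the neighbor of $t$ other than $z$. Then $s\ne r$, and $s\ne v$ since the neighbors of $v$ are $u$ and $x$. So $s$ lies on the side opposite to $u$ but is not a neighbor of $u$.

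Some label $c$ of $P(s,t)$ is not in $L(u)$. Indeed, if $s\in X$, take $c=st$, which is not fixed at $u$ by $(*)$ and is never selected. If $s\in Y$, then neither of its two labels is fixed at $u$, by $(*)$, and neither equals $b$. As $u$ makes at most one selection besides $b$, one of them will do. Put
\[
L(z)=a+b+q+c,\qquad L(u')=a+p+q+c.
\]
Again $uu'$ has length 8, while $xz$, $zu'$ and $u'y$ have length 2. The list $L(t)=b+q+P(s,t)$ is not changed, since otherwise $z$ would lie on the 4-cycle of another exceptional edge. It contains $b+q+c$, so $zt$ has length at most 2.

\2

We have checked every edge of $G$ at a vertex whose list was changed. Hence all edges of $B$ have length at most 2 and all edges of $M$ have length 8. Lemma \ref{gen} with $k=4$ finishes the proof.
\end{proof}

\section{Conclusion}\label{sec:c}

Summing the switching inequalities of a maximum weight cut over stars gives the constant $3/4$ for triangle-free subcubic graphs, and with it the theorem of Gutin and Yeo. Larger sets give the optimal constant $4/5$. Lemma \ref{gen} makes no assumption on degrees, so it is natural to ask which constants it yields for triangle-free graphs of maximum degree $\Delta\ge4$. We have not addressed the conjecture of \cite{GY} that $\mac(G)\ge w(G)/2+3w(T)/8$ holds for triangle-free graphs of arbitrary degree.

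\end{document}
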